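\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\C{\mathcal C}
\def\s{\mathfrak s}
\def\ve{\varepsilon}

\begin{document}

\title[Ennola's cubic fields: indecomposables and Pythagoras]{Ennola's cubic fields: \\ short proofs for indecomposables and Pythagoras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Kala, Sgallov\'a and Tinkov\'a on Ennola's cubic orders. First, we classify the indecomposables of every signature by minimizing a linear form over unit multiples. Second, we show that the Pythagoras number is $6$ by lifting a sum of squares to $\Z[X]$ and evaluating it at $-1$. The proofs are independent of each other, and neither uses the structure of the unit group or a computer.
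\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

In 1945, Siegel \cite{Si} studied sums of squares in totally real fields by means of the totally positive integers that are not sums of two others. These \textit{indecomposables} have since become a standard tool for universal quadratic forms. In real quadratic fields they are given by continued fractions \cite{DS}, and in degree three they are known for several parametric families, beginning with the work of Kala and Tinkov\'a \cite{KT}.

The definition makes sense in every signature $\s$. Kala, Sgallov\'a and Tinkov\'a \cite{KST} found all the $\s$-indecomposables for Ennola's family \cite{En}, where the units do not reduce the problem to the totally positive case. Our aim is to give a simpler proof of this classification, and also of its main application.

\begin{theorem}[{\cite[Theorem 1.1]{KST}}]\label{thm:1}
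Let $a\geq 3$ be an integer and let $\rho$ be a root of $X^3+(a-1)X^2-aX-1$. Up to totally positive units, the totally positive indecomposables of $\Z[\rho]$ are exactly $1$ and
\[
\kappa_s=1+s\rho+\rho^2,\qquad 1\leq s\leq a-1,
\]
and the $(+,-,+)$-indecomposables are exactly
\begin{align*}
\lambda_{v,w}&=-v-(a(v-1)+w)\rho+(a(v-1)+w+1)\rho^2,\\
\mu_u&=-1-u\rho+(u+2)\rho^2,
\end{align*}
where $1\leq v\leq a-1$, $\max\{1,v-1\}\leq w\leq a-1$ and $0\leq u\leq a-2$. Multiplication by $-1$ and $\pm\rho$ gives the indecomposables of the other six signatures.
\end{theorem}

The proof in \cite{KST} starts from a system of fundamental units and the explicit Shintani domain of Thomas and Vasquez \cite{ThV}. It lists the lattice points of two parallelepipeds, one of volume $2a^2-3a$, and removes the decomposable ones case by case. The totally positive part is quoted from \cite[Proposition 8.1]{KT}. We prove both parts with one elementary lemma, which requires only three explicit units. The only outside fact we use is that a lattice polygon has a unimodular triangulation.

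The closest earlier approach is that of Kala and Man \cite{KM}, who showed how to obtain the indecomposables of a cubic field once its \textit{sail}, the boundary of the convex hull of the totally positive integers, is known. This picture guided our choice of cones. For Ennola's family, the two triangles of the totally positive sail appear in Karpenkov's \cite[Proposition 3.1, $b=0$]{Kar}, which follows work of Korkina. Minimizing a linear form over an orbit of units is classical, see \cite{Sh}, and the polygon in Subsection \ref{sub:mixed} consists of interlacing polynomials, as studied by Yatsyna \cite{Ya}. We use ideas from these papers, but none of their results.

The application concerns the \textit{Pythagoras number} $\P(\O)$ of a ring $\O$, the least $k$ such that every sum of squares in $\O$ is a sum of $k$ squares.

\begin{theorem}[{\cite[Theorem 1.2]{KST}}]\label{thm:2}
If $\rho$ is as above and $a\geq 4$, then $\P(\Z[\rho])=6$.
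\end{theorem}

The upper bound holds for all totally real cubic orders \cite{KY}, and we quote it, as \cite{KST} does. The task is to find an element that needs six squares. Following Tinkov\'a \cite{Ti}, the authors of \cite{KST} determine all squares totally smaller than a chosen element. This takes Theorem \ref{thm:1}, estimates of units, seven further lemmas, and a computer for $4\leq a\leq 11$. We replace all of it by half a page on polynomials, valid for every $a\geq4$. Up to the square of a unit, our element has the shape $7+\alpha^2+\beta^2$ used in \cite{KST}; adding $7$ in this way goes back to Peters (see \cite[Section 3]{KRS}).

Section \ref{sec:prelim} sets up the notation and the lemma. Theorem \ref{thm:1} is proved in Section \ref{sec:inde}, and Theorem \ref{thm:2} in Section \ref{sec:pyth}. The Jacobi--Perron expansions computed in the second part of \cite{KST} are not treated here.

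\section{Preliminaries}\label{sec:prelim}

\subsection{Ennola's cubic fields}
Let $a\geq3$ and
\[
f(X)=X^3+(a-1)X^2-aX-1=X(X-1)(X+a)-1.
\]
Then $f(-a)=f(0)=f(1)=-1$, while $f(1-a)=a^2-a-1$ and $f(-1)=2a-3$ are positive. Hence $f$ is irreducible modulo $2$, so also over $\Q$, and its roots satisfy
\[
-a<\rho''<1-a,\qquad -1<\rho'<0,\qquad 1<\rho.
\]
The three roots generate isomorphic rings, so we may work in $\O=\Z[\rho]$.

The \textit{signature} of a nonzero $\alpha\in\O$ is the triple of signs of $(\alpha,\alpha',\alpha'')$, and $\O^{\s}$ is the set of elements of signature $\s$. An element of $\O^{\s}$ is \textit{$\s$-indecomposable} if it is not a sum of two elements of $\O^{\s}$. We call two elements \textit{equivalent} if their quotient is a totally positive unit.

The units $\rho$ and $\rho-1$ have signature $(+,-,-)$. Multiplication by $\pm1$ and $\pm\rho$ preserves indecomposability and carries $(+,+,+)$ and $(+,-,+)$ to all eight signatures, which proves the last sentence of Theorem \ref{thm:1}. Moreover, $\rho+1$ and $\rho+a-1$ have signature $(+,+,-)$, and so
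\begin{equation}\label{eq:sign}
\rho^{\pm1}(\rho+k)\ \text{ and }\ (\rho-1)^{\pm1}(\rho+k)\ \text{ have signature $(+,-,+)$ for } k\in\{1,a-1\}.
\end{equation}

We identify $\alpha=x+y\rho+z\rho^2$ with $(x,y,z)$, and use the totally positive units
\[
\ve_0=1,\qquad \ve_1=\frac{\rho-1}{\rho},\qquad \ve_2=\rho(\rho-1)=\frac1{\rho+a}.
\]
The relation $\rho^{-1}=\rho^2+(a-1)\rho-a$ gives the first and last of the following formulas, and the other two are their inverses:
\begin{equation}\label{eq:mult}
\begin{aligned}
\ve_1\alpha&=\big((a+1)x-y,\ \ y-z-(a-1)x,\ \ z-x\big),\\
\ve_1^{-1}\alpha&=\big(x+y+z,\ \ ax+(a+1)(y+z),\ \ x+y+2z\big),\\
\ve_2\alpha&=\big(y-az,\ \ ay-x-(a^2-1)z,\ \ x-ay+a^2z\big),\\
\ve_2^{-1}\alpha&=\big(ax+z,\ \ x+ay+az,\ \ y+z\big).
\end{aligned}
\end{equation}

\subsection{Method for finding the $\s$-indecomposables}
Fix $\s$, and let $h\colon\O\to\Z$ be a linear form that is positive on $\O^{\s}$. Call $\alpha\in\O^{\s}$ \textit{reduced} if it minimizes $h$ in its equivalence class. Every class contains a reduced element. An element of $\O^{\s}$ with $h=1$ is both reduced and $\s$-indecomposable.

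\begin{lemma}\label{lem}
Suppose that $g,e_0,e_1,e_2\colon\O\to\Q$ are linear forms and $c_0,c_1,c_2>0$ are such that
\begin{equation}\label{eq:key}
h(\ve_i\beta)=g(\beta)+c_ie_i(\beta)\qquad\text{for all }\beta\in\O\text{ and }i=0,1,2.
\end{equation}
Let $\C$ be the set of elements of $\O$ at which $e_0,e_1,e_2$ are all positive.
\begin{enumerate}
\item If $\alpha$ is reduced and $e_i(\ve_i^{-1}\alpha)>0$ for some $i$, then $\ve_i^{-1}\alpha\in\C$.
\item If $h\geq2$ on $\C$, then each $\beta\in\C\cap\O^{\s}$ with $h(\beta)=2$ is $\s$-indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\beta=\ve_i^{-1}\alpha$ and every $j$, we have $c_je_j(\beta)-c_ie_i(\beta)=h(\ve_j\beta)-h(\alpha)\geq0$.

(2) In a decomposition of $\beta$, both summands have $h=1$ and so are reduced. One of them has $e_0>0$. By (1) it lies in $\C$, where $h\geq 2$, a contradiction.
\end{proof}

Thus, up to equivalence, it suffices to examine the elements of $\C$ and the reduced elements $\alpha$ with
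\begin{equation}\label{eq:other}
e_0(\alpha)\leq0,\qquad e_1(\ve_1^{-1}\alpha)\leq0,\qquad e_2(\ve_2^{-1}\alpha)\leq0.
\end{equation}

\section{Indecomposables in Ennola's cubic fields}\label{sec:inde}

We prove Theorem \ref{thm:1} by applying Lemma \ref{lem} to each of the two signatures.

\subsection{The signature $(+,-,+)$}\label{sub:mixed}
Let $\s=(+,-,+)$. If $(x,y,z)\in\O^{\s}$, then $x+yX+zX^2$ is negative at the middle root of $f$ and positive at the outer roots. It is therefore not concave, that is, $z>0$. So we may take $h=z$. Put
\begin{equation}\label{eq:e}
e_0=y-(a-1)z,\qquad e_1=e_0-2x,\qquad e_2=(2a-2)(z-e_0)-e_1.
\end{equation}
Explicitly, $e_2=2x-(2a-1)y+(2a^2-a-1)z$. By \eqref{eq:mult}, the values $h(\ve_i\alpha)$ are $z$, $z-x$ and $x-ay+a^2z$. Hence \eqref{eq:key} holds with $g=\frac12((a+1)z-y)$ and $c_0=c_1=c_2=\frac12$.

\medskip
\noindent\textit{Reduced elements satisfying \eqref{eq:other}.}
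By \eqref{eq:mult}, these inequalities read
\[
y-(a-1)z\leq0,\qquad -x-(a-1)z\leq0,\qquad x-y+z\leq0.
\]
In addition, $h(\ve_1^{\pm1}\alpha)\geq h(\alpha)$ gives $x\leq0$ and $x+y+z\geq0$. Together they say that $\alpha$ lies in the cone over the pentagon
\[
\Pi=\{(x,y,1):\ 1-a\leq x\leq0,\ \ |x+1|\leq y\leq a-1\}.
\]
Its vertices, with $(x,y)=(-1,0)$, $(0,1)$, $(0,a-1)$, $(1-a,a-1)$, $(1-a,a-2)$, are
\[
(\rho-1)(\rho+1),\quad \rho(\rho+1),\quad \rho(\rho+a-1),\quad \rho^{-1}(\rho+1),\quad (\rho-1)(\rho+a-1).
\]
By \eqref{eq:sign} and convexity, all lattice points of $\Pi$ have signature $\s$. They are $\s$-indecomposable because $h=1$. Conversely, triangulate $\Pi$ using all its lattice points. Each triangle has area $\frac12$ by Pick's formula, so its vertices form a basis of $\Z^3$. Hence $\alpha$ is a sum of lattice points of $\Pi$, and it is $\s$-indecomposable only if it is one of them.

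These points give exactly the classes of the $\lambda_{v,w}$. Indeed,
\[
\ve_2^{-1}\lambda_{v,w}=(w+1-a,\ a-v,\ 1)
\]
runs through the lattice points of $\Pi$ with $x+y\geq0$ and $x\geq2-a$. The remaining ones are $\rho^{-1}(\rho+1)$ and $(\rho-1)(\rho+k)$ for $1\leq k\leq a-1$. They are equivalent to the points $\rho(\rho+1)$ and $\rho(\rho+k)=(0,k,1)$, which have already been counted.

\medskip
\noindent\textit{Elements of $\C$.}
Write $e=(e_0,e_1,e_2)$ and $\nu=(\rho+1)/(\rho-1)=(1,2a,2)$. Then
\[
e(\nu)=(2,0,0),\quad e\big(\rho^{-1}(\rho+1)\big)=(0,2a-2,0),\quad e\big(\rho(\rho+a-1)\big)=(0,0,2a-2).
\]
A nonzero element with all $e_i\geq0$ is a nonnegative combination of these three elements, so it has signature $\s$ by \eqref{eq:sign}. For $0\leq u\leq a-2$, we have
\[
\tilde\mu_u:=\ve_2^{-1}\mu_u=(u+2-a,\ 2a-1,\ 2),\qquad e(\tilde\mu_u)=(1,\ 2a-3-2u,\ 2u+1).
\]
Thus $\tilde\mu_u\in\C$ and $h(\tilde\mu_u)=2$. On $\C$, \eqref{eq:e} gives $z>e_0\geq1$, so $\tilde\mu_u$ is $\s$-indecomposable by Lemma \ref{lem}(2).

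Conversely, let $\beta\in\C$ be $\s$-indecomposable. Then $e_0(\beta)=1$, since otherwise $\beta-\nu\in\O^{\s}$. By \eqref{eq:e}, the numbers $e_1(\beta)$ and $e_2(\beta)$ are odd, and their sum is at least $2a-2$. As $(2a-3-2u,\,2u+1)$ runs through all pairs of positive odd numbers with sum $2a-2$, there is $u$ such that $e_i(\beta-\tilde\mu_u)\geq0$ for all $i$. Indecomposability now forces $\beta=\tilde\mu_u$.

\subsection{The signature $(+,+,+)$}
Take $h=x+z$, which is the last coordinate of $\rho^{-1}(\rho+1)\alpha$. For totally positive $\alpha$, this product has signature $(+,-,+)$, and so $h(\alpha)>0$. Put
\[
e_0=\frac ya,\qquad e_1=x-\frac ya,\qquad e_2=z-\frac ya.
\]
By \eqref{eq:mult}, the values $h(\ve_i\alpha)$ are $x+z$, $ax-y+z$ and $x+(a-1)(az-y)$. Hence \eqref{eq:key} holds with $g=x+z-y/a$ and $(c_0,c_1,c_2)=(1,\,a-1,\,a^2-a-1)$.

\medskip
\noindent\textit{Reduced elements satisfying \eqref{eq:other}.}
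The inequalities now read $y\leq0$, $y+z\geq0$ and $x\geq0$. Therefore
\[
\alpha=x\cdot1+(-y)\ve_2+(y+z)\rho^2
\]
is a sum of totally positive units, and it is indecomposable only if it is equivalent to $1$. The element $1$ is indecomposable because $h(1)=1$.

\medskip
\noindent\textit{Elements of $\C$.}
Here $\C$ is given by $0<y<ak$, where $k=\min\{x,z\}$. In particular, $h\geq2$ on $\C$. For $0\leq s\leq a$, the element $\kappa_s=(1,s,1)$ is totally positive, since it lies on the segment from $\kappa_0=1+\rho^2$ to $\kappa_a=\ve_1^{-1}$. By Lemma \ref{lem}(2), the elements $\kappa_1,\dots,\kappa_{a-1}$ are indecomposable.

Conversely, given $\beta=(x,y,z)\in\C$, write $y=s_1+\dots+s_k$ with integers $0\leq s_j\leq a$. Then
\[
\beta=\kappa_{s_1}+\dots+\kappa_{s_k}+(x-k)+(z-k)\rho^2.
\]
If $\beta$ is indecomposable, then $x=z=k=1$, and so $\beta=\kappa_y$ with $1\leq y\leq a-1$. This completes the proof of Theorem \ref{thm:1}.\qed

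\section{The Pythagoras number of Ennola's orders}\label{sec:pyth}

By \cite[Corollary 3.3]{KY}, which rests on results of Mordell and Ko, every order in a totally real field of degree $d$ with $2\leq d\leq5$ has Pythagoras number at most $d+3$. Theorem \ref{thm:2} therefore follows from the next proposition.

\begin{proposition}
For $a\geq4$, the sum of squares $\gamma=\rho^4+(\rho+1)^2+7\rho^2$ is not a sum of five squares in $\Z[\rho]$.
\end{proposition}

\begin{proof}
We have $\gamma=G(\rho)$, where $G=X^4+8X^2+2X+1$. Suppose that $\gamma=H(\rho)$, where
\[
H=\sum_{i=1}^5p_i^2,\qquad p_i=x_i+y_iX+z_iX^2\in\Z[X].
\]
We first show that $H=G$. The polynomial $f$ divides $H-G$, and
\[
H-G\equiv(p_1+\dots+p_5+X^2+1)^2\pmod 2.
\]
Modulo $2$, the cubic $f$ is irreducible, so it cannot divide the square of a nonzero polynomial of degree at most $2$. Hence $H\equiv G\pmod2$, and
\[
H=G+2(mX-n)f\qquad\text{for some }m,n\in\Z.
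\]
The coefficients of $X^4$ and $1$ give $\sum z_i^2=1+2m$ and $\sum x_i^2=1+2n$, so $m,n\geq0$. On the other hand,
\[
0\leq H(-1)=8-2(m+n)(2a-3)\leq 8-10(m+n).
\]
Thus $m=n=0$, as claimed.

Comparing coefficients in $H=G$, we obtain
\[
\sum z_i^2=\sum x_i^2=1,\qquad \sum y_iz_i=0,\qquad \sum x_iy_i=1,\qquad \sum(y_i^2+2x_iz_i)=8.
\]
Exactly one $z_i$ is nonzero, say $z_1$, and then $y_1=0$. Exactly one $x_j$ is nonzero, and then $y_j=\pm1$. So $j\neq1$, say $j=2$. The last equation becomes $y_3^2+y_4^2+y_5^2=7$, which has no solution in integers.
\end{proof}

The assumption $a\geq4$ cannot be dropped from the proposition. For $a=3$, the choice $(m,n)=(1,0)$ gives $\gamma=1+\rho^4+2(\rho^2+\rho)^2$, a sum of four squares.

\begin{thebibliography}{KRS}

\bibitem[DS]{DS} A. Dress and R. Scharlau, \textit{Indecomposable totally positive numbers in real quadratic orders}, J. Number Theory 14 (1982), 292--306.

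\bibitem[En]{En} V. Ennola, \textit{Cubic number fields with exceptional units}, in: Computational Number Theory (Debrecen, 1989), de Gruyter, 1991, 103--128.

\bibitem[KM]{KM} V. Kala and S. H. Man, \textit{Sails for universal quadratic forms}, arXiv:2403.18390.

\bibitem[KST]{KST} V. Kala, E. Sgallov\'a and M. Tinkov\'a, \textit{Arithmetic of cubic number fields: Jacobi--Perron, Pythagoras, and indecomposables}, arXiv:2303.00485.

\bibitem[KT]{KT} V. Kala and M. Tinkov\'a, \textit{Universal quadratic forms, small norms and traces in families of number fields}, Int. Math. Res. Not. (2023); arXiv:2005.12312.

\bibitem[KY]{KY} V. Kala and P. Yatsyna, \textit{Lifting problem for universal quadratic forms}, Adv. Math. 377 (2021), 107497; arXiv:1808.02262.

\bibitem[Kar]{Kar} O. N. Karpenkov, \textit{On tori triangulations associated with two-dimensional continued fractions of cubic irrationalities}, Funct. Anal. Appl. 38 (2004); arXiv:0911.3025.

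\bibitem[KRS]{KRS} J. Kr\'asensk\'y, M. Ra\v{s}ka and E. Sgallov\'a, \textit{Pythagoras numbers of orders in biquadratic fields}, arXiv:2105.08860.

\bibitem[Sh]{Sh} T. Shintani, \textit{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 23 (1976), 393--417.

\bibitem[Si]{Si} C. L. Siegel, \textit{Sums of $m$th powers of algebraic integers}, Ann. of Math. 46 (1945), 313--339.

\bibitem[ThV]{ThV} E. Thomas and A. T. Vasquez, \textit{On the resolution of cusp singularities and the Shintani decomposition in totally real cubic number fields}, Math. Ann. 247 (1980), 1--20.

\bibitem[Ti]{Ti} M. Tinkov\'a, \textit{On the Pythagoras number of the simplest cubic fields}, arXiv:2101.11384.

\bibitem[Ya]{Ya} P. Yatsyna, \textit{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, arXiv:1808.01441.

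\end{thebibliography}

\end{document}
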